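\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb,booktabs,mdframed}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\prune}{\mathrm{prune}}
\newcommand{\unif}{\mathsf{unif}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\done}{\mathsf{done}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\lose}{\mathsf{lose}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tNP}{\mathsf{NP}}
\newcommand{\tPSPACE}{\mathsf{PSPACE}}
\newcommand{\tEXP}{\mathsf{EXPTIME}}
\newcommand{\tEXPSPACE}{\mathsf{EXPSPACE}}

\title{The Complexity of Quantitative Rabin Objectives in Multi-Environment MDPs}
\author{Claude}{}{}{}{}
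\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
A multi-environment MDP (MEMDP) is a finite family of Markov decision processes over common states and actions, all to be controlled by one strategy.
Suilen, van der Vegt and Junges proved that it is PSPACE-complete to decide whether a Rabin objective can be won with probability one in every environment.
We settle the remaining probability thresholds.
For every rational threshold strictly between zero and one, the problem is undecidable, already for reachability and two environments.
Approximating the optimal probability is EXPTIME-complete, where the best known upper bound was EXPSPACE. For probabilities given in unary it is PSPACE-complete.
Both lower bounds again need only two environments.
Finally, deciding whether the optimal probability equals one is PSPACE-complete for Rabin objectives.
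\end{abstract}

\section{Introduction}

A Markov decision process (MDP) describes a controlled system whose transition probabilities are known.
Often one only knows that the system is one of finitely many MDPs.
Multi-environment MDPs (MEMDPs)~\cite{RS14} capture this situation. The agent sees the current state, but is not told which MDP, or \emph{environment}, generates the transitions.
It needs a single strategy that does well in all of them.

MEMDPs are attractive because they avoid several undecidability results for partially observable MDPs (POMDPs).
In particular, Suilen, van der Vegt and Junges~\cite{SVJ24} showed that almost-sure Rabin objectives are $\tPSPACE$-complete in MEMDPs, and in $\tP$ for a fixed number of environments.
Their algorithm only tracks which environments are still possible, and this set can only shrink.
They name quantitative objectives as a direction for further work.
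If the required probability is some $\lambda<1$, the agent must also track how likely each environment is, and these likelihoods move in both directions.

A small example shows what the likelihoods can express.
Let the agent choose a number $z\in[0,1]$, after which a certain state is reached with probability $z$ in the first environment and $z^2$ in the second.
The agent wants to reach this state in the first environment and to avoid it in the second.
Its average success probability is $\frac12(z+1-z^2)=\frac58-\frac12(z-\frac12)^2$.
Two environments thus suffice to reward the agent for producing \emph{exactly} the number $\frac12$.
If $z$ is a product of factors collected along a path, this equality test can check a computation.

\begin{table}[t]
\centering
\caption{Rabin objectives in MEMDPs. Entries in bold are proved here. All $\tPSPACE$ and $\tEXP$ entries in the last two columns are completeness results. The earlier upper bounds in the second column are for parity objectives.}
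\label{tbl:results}
\resizebox{\textwidth}{!}{
\begin{tabular}{llll}
\toprule
Problem & Previously known & Fixed $k\ge2$ environments & Any number\\
\midrule
Almost-sure & & $\tP$~\cite{SVJ24} & $\tPSPACE$~\cite{SVJ24}\\
Value one & $\tPSPACE$; $\tP$ for fixed $k$~\cite{CDRS25} & \textbf{P} & \textbf{PSPACE}\\
Gap, unary & in $\tPSPACE$~\cite{BR26}; $\tNP$-hard for $k=2$~\cite{RS14} & \textbf{PSPACE} & \textbf{PSPACE}\\
Gap, binary & in $\tEXPSPACE$~\cite{BR26}; $\tNP$-hard for $k=2$~\cite{RS14} & \textbf{EXPTIME} & \textbf{EXPTIME}\\
Threshold $0<\lambda<1$ & $\tNP$-hard~\cite{RS14} & \textbf{undecidable} & \textbf{undecidable}\\
\bottomrule
\end{tabular}}
\end{table}

Our main result, \cref{thm:main}, extends the classification of~\cite{SVJ24} from probability one to all thresholds; see \cref{tbl:results}.
The lower bounds rest on a general form of the example: two environments can measure the first two moments of a product of factors (\cref{sec:moments}).
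We use this to simulate two-counter machines, which makes exact thresholds undecidable (\cref{sec:undec}).
With factors close to one, the same idea simulates interactive proofs of exponential length, which makes approximation $\tEXP$-hard (\cref{sec:hard}).
For the matching upper bound, we approximate a MEMDP by ordinary MDPs of singly exponential size (\cref{sec:alg}).
That section also reduces Rabin to B\"uchi objectives without changing the value.
All proofs are given in the appendix.

\subsection*{Related Work}

Raskin and Sankur~\cite{RS14} introduced MEMDPs. For two environments, they showed that approximating the value, formalised as the \emph{gap problem}, is decidable and $\tNP$-hard.
For arbitrarily many environments, almost-sure reachability was settled in~\cite{VJJ23} and almost-sure Rabin objectives in~\cite{SVJ24}.
Chatterjee, Doyen, Raskin and Sankur~\cite{CDRS25} proved that the value-one problem for parity objectives is $\tPSPACE$-complete, and solved the gap problem in doubly exponential space.
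Raskin~\cite{Ras26} surveys the area.
To our knowledge, the decidability of exact thresholds was open.

The closest work is by Bordais and Raskin~\cite{BR26}.
They solve the gap problem for parity objectives in $\tEXPSPACE$, and in $\tPSPACE$ for unary probabilities.
Our algorithm takes three ideas from them: discarding unlikely environments, bounding the number of steps that distinguish environments, and minimising over priors.
We add that the resulting beliefs depend only on transition counts, and hence form an MDP that is small enough to be solved outright.

For general POMDPs, even approximating the value is undecidable~\cite{MHC03}.
A MEMDP with a prior is a posterior-deterministic POMDP, a class whose reachability values can be approximated in triply exponential time~\cite{FGKPV26}.
Our lower bounds therefore apply to that class as well.
For finite horizons given in unary, multi-environment POMDPs have a $\tPSPACE$-complete threshold problem~\cite{BCCHM26}.

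Several ingredients of our reductions come from elsewhere.
Rewarding truthful reports by a quadratic penalty goes back to Brier~\cite{Bri50}.
Piribauer, Sankur and Baier~\cite{PSB22} use a variance penalty to force an exact \emph{sum} of weights in an MDP, and expected \emph{products} are studied in~\cite{BCMP25}.
Storing counters as prime exponents is classical~\cite{Min67}.
The $\tEXP$ lower bound uses the interactive proofs of Goldwasser, Kalai and Rothblum~\cite{GKR15}.
Committing to a Rabin pair is the idea behind limit-deterministic automata~\cite{CY95}.

\section{Background and Notation}

We write $\mathit{Dist}(X)$ for the probability distributions on a finite set $X$, and $\|x\|$ for the $\ell_1$-norm of a vector $x$.

\subsection{Markov Decision Processes}

\begin{definition}[MDP]
An \emph{MDP} $\tuple{S,A,\iota,p}$ consists of finite sets $S$ of states and $A$ of actions, an initial state $\iota$, and a partial function $p\colon S\times A\rightharpoonup\mathit{Dist}(S)$ with rational probabilities.
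The set $A(s)$ of actions for which $p(s,a)$ is defined is non-empty for every $s$.
\end{definition}
A \emph{path} is a finite or infinite sequence $\pi=s_0a_0s_1\ldots$ with $s_0=\iota$ and $a_t\in A(s_t)$. Finite paths end in a state, and for them we let $p(\pi)=\prod_t p(s_t,a_t,s_{t+1})$.
A \emph{sink} is a state that cannot be left.

\subsection{Strategies and Objectives}

A \emph{strategy} $\sigma$ maps each finite path to a distribution on the actions enabled in its last state.
Let $w_\sigma(\pi)=\prod_t\sigma(s_0a_0\ldots s_t)(a_t)$.
The strategy induces a measure $\Prob^\sigma$ on infinite paths, under which the prefix $\pi$ has probability $w_\sigma(\pi)\,p(\pi)$.
Every strategy is a mixture of deterministic ones, since the action for each finite path can be drawn in advance.

\begin{definition}[Rabin objective]
A \emph{Rabin objective} is a set $\Phi=\{\tuple{B_j,C_j}\mid 1\le j\le r\}$ with $C_j\subseteq B_j\subseteq S$.
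A path satisfies pair $j$ if it eventually stays in $B_j$ and visits $C_j$ infinitely often. It wins $\Phi$ if it satisfies some pair.
\end{definition}
A \emph{B\"uchi} objective is a single pair $\tuple{S,C}$. Reaching a sink $s$, written $\lozenge s$, is the case $C=\{s\}$.
Parity objectives lie between B\"uchi and Rabin objectives.
In an MDP, the maximal probability of winning a Rabin objective is computable in polynomial time~\cite[Sect.~10.6]{BK08}.

\section{Multi-Environment MDPs and the Problem Statement}

\begin{definition}[MEMDP, value]
A \emph{MEMDP} is a tuple $\M=\tuple{S,A,\iota,\{p_i\}_{i\in I}}$ such that the tuples $\tuple{S,A,\iota,p_i}$ are MDPs with the same enabled actions.
We let $k=|I|$ and write $\Prob_i^\sigma$ for the measure in environment $i$.
The \emph{value} of $\Phi$, and its value under a \emph{prior} $\mu\in\mathit{Dist}(I)$, are
\[
\val=\sup_\sigma\min_{i\in I}\Prob^\sigma_i(\Phi)
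\qquad\text{and}\qquad
\val_\mu=\sup_\sigma\sum_{i\in I}\mu_i\,\Prob^\sigma_i(\Phi).
\]
\end{definition}
Clearly $\val\le\val_\mu$. We denote the uniform prior by $\unif$. We study two problems.

\begin{mdframed}[linewidth=2pt,topline=false,rightline=false,bottomline=false]
\textbf{Threshold problem.} Given $\M$, $\Phi$ and $\lambda$, is there a strategy $\sigma$ with $\Prob_i^\sigma(\Phi)\ge\lambda$ for all $i\in I$?

\noindent\textbf{Gap problem.} Given $\M$, $\Phi$, $\lambda\in(0,1)$ and $\varepsilon>0$, answer yes if $\val\ge\lambda$ and no if $\val\le\lambda-\varepsilon$.
\end{mdframed}
All numbers are rational and written in binary. In the \emph{unary} gap problem, the numerators and denominators of the transition probabilities are written in unary instead.
The threshold problem for $\lambda=1$ is the problem solved in~\cite{SVJ24}.

\begin{theorem}\label{thm:main}
The following holds for MEMDPs with Rabin objectives.
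\begin{enumerate}
\item The threshold problem is undecidable. Moreover, deciding $\val\ge\lambda$ is $\Pi^0_1$-complete, and deciding $\val>\lambda$ is $\Sigma^0_1$-complete.
\item The gap problem is $\tEXP$-complete.
\item The unary gap problem is $\tPSPACE$-complete.
\item Deciding $\val=1$ is $\tPSPACE$-complete, and in $\tP$ for every fixed $k$.
\end{enumerate}
The lower bounds in 1--3 hold for every fixed rational $\lambda\in(0,1)$, for reachability objectives, and for two environments with the same underlying graph.
The completeness results in 1--3 also hold for $\val_\mu$, with the lower bounds for the uniform prior.
\end{theorem}
The lower bounds in 1--3 are \cref{thm:undec,thm:hard}. The upper bounds and item~4 are \cref{thm:alg,cor:pspace}.
In the MEMDPs of our reductions, every strategy almost surely reaches one of two sinks. The lower bounds in 1--3 thus apply equally to safety and co-B\"uchi objectives.

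\section{Two Environments Measure Two Moments}\label{sec:moments}

We describe our reductions in an auxiliary model with only one transition function. It has a register that starts at $1$ and is multiplied by a factor on every step.

\begin{definition}[Register MDP]\label{def:register}
A \emph{register MDP} $\R$ is an MDP $\tuple{S,A,\iota,q}$ with a sink $\done$ and a rational \emph{factor} $g(s,a,s')\ge0$ on each transition with $s\neq\done$.
A pair $(s,a)$ is \emph{neutral} if all its factors equal $1$, and \emph{lossy} if $\sum_{s'}q(s,a,s')\,g(s,a,s')^2<1$.
We require that every pair with $s\ne\done$ is neutral or lossy, and that the transitions of neutral pairs form no cycle.

The random variable $Z$ is the product of the factors up to the first visit to $\done$, and $Z=0$ if there is no such visit.
The \emph{error} of a strategy is $\err(\sigma)=\E^\sigma[(1-2Z)^2]$.
\end{definition}
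Individual factors may exceed $1$, so the register can grow as well as shrink.

Fix rationals $\lambda\in(0,1)$ and $c\in(0,1]$, and let $\kappa=\min(\lambda,1-\lambda)$.
We turn $\R$ into a MEMDP $\M(\R,\lambda,c)$ with environments $1$ and $2$, a new state $\drop$, and new sinks $\win$ and $\lose$.
For $s\in S\setminus\{\done\}$ and $s'\in S$ we set
\[
p_i(s,a,s')=q(s,a,s')\cdot g(s,a,s')^{\,i}\qquad(i=1,2),
\]
and the remaining probability leads to $\drop$.
The states $\done$ and $\drop$ have one action. It leads to $\win$ with the following probability, and otherwise to $\lose$:
\[
\begin{array}{c|cc}
 & \done & \drop\\\hline
\text{environment }1 & \lambda+\kappa(1-c/2) & \lambda-\kappa c/2\\
\text{environment }2 & \lambda-\kappa(1-c/4) & \lambda+\kappa c/4
\end{array}
\]
The new states offer no choice, so we identify the strategies of the two models.

\begin{lemma}\label{lem:moments}
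Both environments of $\M(\R,\lambda,c)$ have the same underlying graph, and in both every strategy $\sigma$ almost surely reaches $\win$ or $\lose$. Moreover,
\begin{equation}\label{eq:moments}
\Prob_1^\sigma(\lozenge\win)=\lambda+\kappa\big(\E^\sigma[Z]-\tfrac c2\big),\qquad
\Prob_2^\sigma(\lozenge\win)=\lambda-\kappa\big(\E^\sigma[Z^2]-\tfrac c4\big),
\end{equation}
where the expectations are taken in $\R$. Consequently,
\begin{equation}\label{eq:error}
\val\le\val_\unif=\lambda+\tfrac\kappa8\big(1-c-\inf_\sigma\err(\sigma)\big),
\end{equation}
and the infimum may be restricted to deterministic strategies.
\end{lemma}
We use \eqref{eq:moments} to evaluate one good strategy, and \eqref{eq:error} to bound all strategies at once.

\section{Exact Thresholds are Undecidable}\label{sec:undec}

\begin{theorem}\label{thm:undec}
Fix a rational $\lambda\in(0,1)$. For reachability in two environments with the same underlying graph, the threshold problem and the question $\val\ge\lambda$ are $\Pi^0_1$-hard, and the question $\val>\lambda$ is $\Sigma^0_1$-hard. The same holds with $\val_\unif$ in place of $\val$.
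\end{theorem}
The rest of this section gives the reduction.

\subsection{Encoding Two-Counter Machines}

A \emph{two-counter machine} has finitely many locations and two counters, initially zero.
We name the counters $2$ and $3$.
Each location carries one of three instructions:
\begin{itemize}
\item $\mathsf{inc}(b,\ell')$: increment counter $b$ and go to $\ell'$;
\item $\mathsf{test}(b,\ell_0,\ell_1)$: go to $\ell_0$ if counter $b$ is zero, and otherwise decrement it and go to $\ell_1$;
\item $\mathsf{halt}$.
\end{itemize}
The halting problem is $\Sigma^0_1$-complete~\cite{Min67}. We may assume that a machine clears both counters before it halts.

We store counter values $n_2,n_3$ as the register value $2^{n_2}3^{n_3}$.
Transitions cannot read the register, so the agent announces the outcome of each test, and announcements are audited at random.
Let
\[
D_*=\{2^m3^n\mid m,n\ge0\},\qquad D_b^0=\{d\in D_*\mid b\nmid d\},\qquad D_b^+=\{d\in D_*\mid b\text{ divides }d\}.
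\]
The \emph{audit} for one of these sets $D$ lets the agent divide the register by any $d\in D$ and then move to $\done$.
For $D_*$, it is a state with two self-loop actions, of factors $\frac12$ and $\frac13$, and an action to $\done$ of factor $1$.
For $D_b^0$, it is a copy of this state without the loop of factor $\frac1b$.
For $D_b^+$, it is a state whose only action has factor $\frac1b$ and leads to the audit for $D_*$.

\begin{definition}[Register MDP of a machine]
Let $\theta=\eta=\frac1{20}$ and $z\in\{0,\frac{12}{25}\}$.
The states of $\R_z$ are the locations, the audits, $\fail$ and $\done$. It starts in the initial location.
The actions in locations that do not halt are triples $\tuple{D,\ell',g}$:
\begin{itemize}
\item $\mathsf{inc}(b,\ell')$ has the action $\tuple{D_*,\ell',b}$;
\item $\mathsf{test}(b,\ell_0,\ell_1)$ has the actions $\tuple{D_b^0,\ell_0,1}$ and $\tuple{D_b^+,\ell_1,\frac1b}$.
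\end{itemize}
The action $\tuple{D,\ell',g}$ leads
\begin{itemize}
\item to $\ell'$ with probability $\theta$ and factor $g$,
\item to $\fail$ with probability $(1-\theta)\eta$ and factor $\frac12$, and
\item to the audit for $D$ with probability $(1-\theta)(1-\eta)$ and factor $\frac12$.
\end{itemize}
Halting locations move to $\done$ with factor $z$, and $\fail$ moves to $\done$ with factor $0$.
\end{definition}
The triples are lossy, as $9\theta+(1-\theta)/4<1$. The only neutral pairs lead to $\done$, and all other pairs are lossy. Hence $\R_z$ is a register MDP.

\subsection{False Announcements Do Not Pay}

An audit can end with $2Z=1$ exactly when the announcement was true.
An agent that announces truthfully forever therefore has error $\eta$, caused by $\fail$ alone.
The parameter $z$ determines whether halting is worse or better than this baseline.

\begin{lemma}\label{lem:machine}
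Consider the MEMDP $\M(\R_z,\lambda,1-\eta)$ with the objective $\lozenge\win$.
\begin{enumerate}
\item Let $z=0$. If the machine does not halt, some strategy wins with probability exactly $\lambda$ in both environments. If it halts, then $\val_\unif<\lambda$.
\item Let $z=\frac{12}{25}$. If the machine halts, some strategy wins with probability greater than $\lambda$ in both environments. If it does not halt, then $\val_\unif\le\lambda$.
\end{enumerate}
\end{lemma}
The delicate case is the last one.
Powers of $2$ and $3$ can be relatively close, so a lie about large counter values may cost very little.
However, halting only helps when the register is small. Shrinking a large register takes many steps, and each step reduces the gain by the factor $\theta$.
\Cref{lem:machine} and $\val\le\val_\unif$ prove \cref{thm:undec}.

\section{Approximation is Hard for Two Environments}\label{sec:hard}

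\begin{theorem}\label{thm:hard}
Fix a rational $\lambda\in(0,1)$. For reachability in two environments with the same underlying graph, the gap problem is $\tEXP$-hard and the unary gap problem is $\tPSPACE$-hard. The same holds for $\val_\unif$.
\end{theorem}
Since $\tP\neq\tEXP$, the gap problem has no polynomial-time algorithm even for two environments.
Both parts follow from one simulation of programs with Boolean variables.

\subsection{Storing Bits in the Register}

\begin{definition}[Bit program]
A \emph{bit program} has variables $x_1,\dots,x_n\in\{0,1\}$, initially $0$, and finitely many locations, one of them initial. Each location carries one of these instructions:
\begin{itemize}
\item $\mathsf{choose}(\ell_0,\ell_1)$: a \emph{prover}, who sees the whole history, picks the next location;
\item $\mathsf{coin}(\ell_0,\ell_1)$: a fair coin picks the next location;
\item $\mathsf{access}(j,v_0,\ell_0,v_1,\ell_1)$: if $x_j=\beta$, set $x_j$ to $v_\beta$ and go to $\ell_\beta$;
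\item $\mathsf{accept}$ or $\mathsf{reject}$: stop.
\end{itemize}
The program is \emph{$T$-bounded} if all executions stop after fewer than $T$ steps.
It is \emph{accepting} if some prover reaches $\mathsf{accept}$ for all coin outcomes. It is \emph{$\rho$-rejecting} if every prover reaches $\mathsf{reject}$ with probability at least $\rho$.
\end{definition}

Given rationals $g_1,\dots,g_n>1$ and $\theta\in(0,1)$, we store a valuation $x$ as $y(x)=\prod_j g_j^{x_j}$.
The \emph{free audit} is a chain of $n$ states that leads to $\done$. Its $j$-th state offers two actions, of factors $1$ and $1/g_j$.
The agent thus divides the register by $y(x')$ for a valuation $x'$ of its choice.
The \emph{$(j,\beta)$-audit} is a copy of the chain that only offers the choice $x'_j=\beta$ in its $j$-th state.

The register MDP of the program consists of the locations, these audits, and $\done$.
A $\mathsf{choose}$ location has an action for each successor, and a $\mathsf{coin}$ location has one action.
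With probability $\theta$, these actions perform the instruction, with factor $1$. Otherwise they enter the free audit, with factor $\frac12$.
An $\mathsf{access}$ location has an action for each \emph{claim} $\beta\in\{0,1\}$.
With probability $\theta$, it leads to $\ell_\beta$, with factor $g_j^{v_\beta-\beta}$. Otherwise it enters the $(j,\beta)$-audit, with factor $\frac12$.
Finally, $\mathsf{accept}$ enters the free audit with factor $\frac12$, and $\mathsf{reject}$ moves to $\done$ with factor $0$.

\begin{lemma}\label{lem:bits}
Let the program be $T$-bounded, let $\Delta\in(0,1]$, and assume that
\begin{equation}\label{eq:conditions}
\theta\max_j g_j^2+\frac{1-\theta}4<1
\qquad\text{and}\qquad
\Big|1-\frac{y(x)}{y(x')}\Big|\ge\Delta\quad\text{for all }x\ne x'.
\end{equation}
Then the construction yields a register MDP $\R$, and the following holds in $\M(\R,\lambda,1)$.
If the program is accepting, some strategy wins with probability $\lambda$ in both environments.
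If it is $\rho$-rejecting, then $\val_\unif\le\lambda-\frac\kappa8\,\rho\,\theta^T(1-\theta)\Delta^2$.
\end{lemma}

\subsection{Choosing the Factors}

The gap in \cref{lem:bits} must have polynomially many bits, even if $T$ is exponential.
This needs $\theta$ close to $1$, and hence factors close to $1$.
It also needs $\rho$ to be at least inverse exponential, which the direct simulation of an alternating machine does not provide.
We use the following result instead.

\begin{theorem}[Goldwasser, Kalai and Rothblum~\cite{GKR15}]\label{thm:gkr}
Every language in $\tP$ has a public-coin interactive proof with perfect completeness and soundness error at most $\frac12$, whose verifier runs in polynomial time and logarithmic space.
\end{theorem}
Here the verifier has a read-only input tape, receives the prover's messages and its own coin tosses as a stream, and shows every coin to the prover. Padding gives the version that we need.

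\begin{lemma}\label{lem:padding}
Let $L\in\tEXP$. From a word $w$ one can compute in polynomial time a number $T$ in binary and a $T$-bounded bit program that is accepting if $w\in L$ and $\frac12$-rejecting otherwise.
\end{lemma}
For $\tEXP$-hardness, we apply \cref{lem:bits} to this program with $u=1/(2T)$, $\theta=1-u$ and $g_j=1+u4^{-j}$.
For the unary problem, we apply it to a program that evaluates a quantified Boolean formula, with the first $n$ primes as factors.
The calculations in \cref{app:hard} complete the proof of \cref{thm:hard}.

\section{An EXPTIME Algorithm for Rabin Objectives}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Given a MEMDP, a Rabin objective, a prior $\mu$ and $\varepsilon>0$, both $\val$ and $\val_\mu$ can be computed up to an additive error $\varepsilon$ in exponential time.
\end{theorem}
Running this algorithm with error $\varepsilon/3$ solves the gap problem.
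Running it with errors tending to zero semi-decides both $\val>\lambda$ and $\val<\lambda$, and likewise for $\val_\mu$.
This gives the upper bounds in items 1 and 2 of \cref{thm:main}.
We first treat a fixed prior, and then the worst case.

\subsection{Pruned Beliefs}

Fix a prior $\mu$ and a rational $\delta\in(0,1)$.
For a non-negative vector $x$, we obtain $\prune(x)$ by setting every entry smaller than $\delta\|x\|$ to zero.
Let $D$ be the largest denominator of a transition probability, and let
\[
m=\lceil 8D^4k^2/\delta^2\rceil,\qquad N=k^2m .
\]

\begin{definition}[Pruned belief MDP]
The MDP $\G_\mu$ has a sink $\bot$ and states $\tuple{s,b,n}$ with $s\in S$, $b\in\mathit{Dist}(I)$ and $0\le n\le N$, restricted to those reachable from the initial state $\tuple{\iota,\mu,0}$.
The state $\tuple{s,b,n}$ has the actions $A(s)$.

An action $a$ is \emph{informative} in this state if $p_i(s,a)\neq p_j(s,a)$ for some $i,j$ in the support of $b$. Let $n'=n+1$ if so, and $n'=n$ otherwise.
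If $n<N$, then for every $s'$ with
\[
x'=\prune\big((b_i\,p_i(s,a,s'))_{i\in I}\big)\neq0,
\]
the action leads to $\tuple{s',x'/\|x'\|,n'}$ with probability $\|x'\|$.
All remaining probability leads to $\bot$.
The Rabin pairs are lifted along the first component, and $\bot$ belongs to none of their sets.
\end{definition}
Let $v_\mu$ be the maximal probability of winning in $\G_\mu$.
Only informative steps are counted, so $\G_\mu$ retains the long-run behaviour on which a Rabin objective depends.

\begin{lemma}\label{lem:accuracy}
$v_\mu\le\val_\mu\le v_\mu+(k+1)\delta$.
\end{lemma}
There are two sources of error. The true environment may be pruned, which is unlikely because pruned environments have small posterior probability.
The counter may reach $N$, which is unlikely because informative steps drive the likelihoods of two environments apart.

The tree of all sequences of $N$ informative steps is doubly exponential. But likelihoods are products, so the order of the steps is irrelevant.

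\begin{lemma}\label{lem:size}
The MDP $\G_\mu$ has at most $1+|S|\,2^k(N+1)^{|S|^2|A|}$ states. It can be constructed, and $v_\mu$ computed, in time exponential in the size of $\M$, $\Phi$, $\mu$ and $\delta$.
\end{lemma}

\subsection{From Priors to the Worst Case}

The next identity is due to Bordais and Raskin~\cite{BR26} for parity objectives. We include a short proof that does not depend on the objective.

\begin{lemma}\label{lem:minimax}
$\val=\min_\mu\val_\mu$.
\end{lemma}
The algorithm sets $\delta=\varepsilon/(k+1)$, where we may assume $\varepsilon<1$. For a given prior, it returns $v_\mu$.
For $\val$, it returns the least $v_\mu$ over all priors whose entries are multiples of $1/K$, where $K=\lceil k/\varepsilon\rceil$.
There are at most $(K+1)^k$ such priors, and \cref{thm:alg} follows from the three lemmas.

\subsection{Committing to a Rabin Pair}

It remains to establish the $\tPSPACE$ upper bounds.
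Translating a Rabin objective into a parity objective can take exponential space, so the results of~\cite{CDRS25,BR26} do not apply directly.
We let the agent commit to one pair instead.

\begin{definition}[Commitment MEMDP]
For $\Phi=\{\tuple{B_j,C_j}\mid1\le j\le r\}$, the MEMDP $\M^\Phi$ has the states $S\times\{0,1,\dots,r,\dagger\}$ and starts in $\tuple{\iota,0}$. The second component is the \emph{mode}.
In mode $0$, the agent picks an action $a$ together with a mode $j\in\{0,\dots,r\}$. In any other mode $j$, it only picks $a$.
In environment $i$, the next state $s'$ is drawn from $p_i(s,a)$. The next mode is $\dagger$ if $1\le j\le r$ and $s'\notin B_j$, and it is $j$ otherwise.
The objective is to visit $\{\tuple{s,j}\mid 1\le j\le r,\ s\in C_j\}$ infinitely often.
\end{definition}

\begin{lemma}\label{lem:commit}
$\M$ with the objective $\Phi$ and $\M^\Phi$ with this B\"uchi objective have the same value, and the same value under every prior.
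\end{lemma}
The construction does not preserve almost-sure winning, as the example in~\cite[Sect.~6.1]{SVJ24} shows: the agent may never be certain which pair will hold.
It preserves values because the agent can become as confident as it likes.

For parity objectives, deciding $\val=1$ is $\tPSPACE$-complete, and in $\tP$ for fixed $k$~\cite{CDRS25}. Their unary gap problem is in $\tPSPACE$, both for $\val$ and for $\val_\mu$~\cite{BR26}.
As $\M^\Phi$ has polynomial size and uses the same environments and probabilities as $\M$, we obtain:

\begin{corollary}\label{cor:pspace}
For Rabin objectives, deciding $\val=1$ is $\tPSPACE$-complete, and in $\tP$ for fixed $k$. The unary gap problem is in $\tPSPACE$, for $\val$ and for $\val_\mu$.
\end{corollary}

\section{Conclusion}

The $\tPSPACE$ bound for Rabin objectives in MEMDPs extends from almost-sure winning to value one, but not to any threshold strictly between zero and one.
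Such thresholds are undecidable, and approximation is $\tEXP$-complete.
Unlike in the almost-sure case, two environments are already as hard as arbitrarily many.
Our lower bounds for approximation use an exponentially small $\varepsilon$, as the standard formulation of the gap problem allows.
We leave open the complexity of approximation to a constant precision.

\begin{thebibliography}{99}
\bibitem{BCMP25} C.~Baier, K.~Chatterjee, T.~Meggendorfer, and J.~Piribauer. Multiplicative rewards in Markovian models. arXiv:2504.18277, 2025.
\bibitem{BK08} C.~Baier and J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press, 2008.
\bibitem{BR26} B.~Bordais and J.-F.~Raskin. Multi-environment MDPs with prior and universal semantics. In \emph{ICALP}, 2026. arXiv:2602.10938.
\bibitem{BCCHM26} L.~Brice, F.~Cano, K.~Chatterjee, T.~A.~Henzinger, and S.~Muroya. Multi-environment POMDPs with finite-horizon objectives. arXiv:2605.07537, 2026.
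\bibitem{Bri50} G.~W.~Brier. Verification of forecasts expressed in terms of probability. \emph{Monthly Weather Review}, 78(1), 1950.
\bibitem{CDRS25} K.~Chatterjee, L.~Doyen, J.-F.~Raskin, and O.~Sankur. The value problem for multiple-environment MDPs with parity objective. In \emph{ICALP}, 2025. arXiv:2504.15960.
\bibitem{CY95} C.~Courcoubetis and M.~Yannakakis. The complexity of probabilistic verification. \emph{J.~ACM}, 42(4), 1995.
\bibitem{FGKPV26} N.~Fijalkow, A.~Ghosh, R.~Kniazev, G.~A.~P\'erez, and P.~Vandenhove. Approximating the reachability value of posterior-deterministic POMDPs. arXiv:2602.07473, 2026.
\bibitem{GKR15} S.~Goldwasser, Y.~T.~Kalai, and G.~N.~Rothblum. Delegating computation: interactive proofs for muggles. \emph{J.~ACM}, 62(4), 2015.
\bibitem{MHC03} O.~Madani, S.~Hanks, and A.~Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artificial Intelligence}, 147, 2003.
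\bibitem{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{PSB22} J.~Piribauer, O.~Sankur, and C.~Baier. The variance-penalized stochastic shortest path problem. In \emph{ICALP}, 2022. arXiv:2204.12280.
\bibitem{Ras26} J.-F.~Raskin. An introduction to multi-environment Markov decision processes. In \emph{CONCUR}, 2026.
\bibitem{RS14} J.-F.~Raskin and O.~Sankur. Multiple-environment Markov decision processes. In \emph{FSTTCS}, 2014. arXiv:1405.4733.
\bibitem{SVJ24} M.~Suilen, M.~van der Vegt, and S.~Junges. A PSPACE algorithm for almost-sure Rabin objectives in multi-environment MDPs. In \emph{CONCUR}, 2024. arXiv:2407.07006.
\bibitem{VJJ23} M.~van der Vegt, N.~Jansen, and S.~Junges. Robust almost-sure reachability in multi-environment MDPs. In \emph{TACAS}, 2023.
\end{thebibliography}

\appendix

\section{Proofs for \cref{sec:moments}}

\begin{proof}[Proof of \cref{lem:moments}]
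For a neutral pair, $p_1$ and $p_2$ both equal $q$.
For a lossy pair, Jensen's inequality gives $\sum_{s'}qg\le(\sum_{s'}qg^2)^{1/2}<1$, so both environments move to $\drop$ with positive probability.
A transition inside $S$ is present in either environment exactly when $qg>0$.
The four probabilities of moving to $\win$ lie strictly between $0$ and $1$.
So the MEMDP is well defined, and its two graphs agree.

Neutral pairs form no cycle, so any $|S|$ consecutive steps inside $S\setminus\{\done\}$ include a lossy pair.
Each lossy pair leads to $\drop$ with a probability bounded away from zero.
Hence $\done$ or $\drop$ is reached almost surely, and then $\win$ or $\lose$.

Let $\pi$ range over the finite paths of $\R$ that end with their first visit to $\done$. Then
\[
\Prob_i^\sigma(\text{$\done$ is visited})=\sum_\pi w_\sigma(\pi)\,q(\pi)\,Z(\pi)^i=\E^\sigma[Z^i].
\]
The probability of moving to $\win$ from $\done$ exceeds that from $\drop$ by $\kappa$ in environment~1, and by $-\kappa$ in environment~2. This gives \eqref{eq:moments}.
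Averaging its two equations and using $\E^\sigma[Z]-\E^\sigma[Z^2]=\frac14(1-\err(\sigma))$ gives \eqref{eq:error}.
Finally, the error of a mixture of deterministic strategies is the average of their errors, by Tonelli's theorem.
\end{proof}

\section{Proofs for \cref{sec:undec}}

A deterministic strategy of $\R_z$ determines a single sequence $\ell_0,\ell_1,\dots$ of locations, which is followed until $\fail$ or an audit is entered.
Let $T\in\mathbb N\cup\{\infty\}$ be the index at which this sequence reaches a halting location.
Let $y_t$ be the register value on arrival at $\ell_t$.
For $t<T$, let $D_t$ be the set in the action played at step $t$, and let $e_t$ be the value of $(1-2Z)^2$ on the unique path that enters the audit at that step.
On this path, either $Z=0$ or $2Z=y_t/d$ for some $d\in D_t$.

Step $t$ is reached with probability $\theta^t$. Summing over the ways in which the sequence is left gives
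\begin{align}
\err(\sigma)&=\sum_{t<T}\theta^t(1-\theta)\big(\eta+(1-\eta)e_t\big)+\theta^T(1-2zy_T)^2\notag\\
&=\eta+(1-\theta)(1-\eta)\sum_{t<T}\theta^te_t+\theta^T\big((1-2zy_T)^2-\eta\big),\label{eq:sum}
\end{align}
where the last term of each line is zero if $T=\infty$.

Call step $t$ a \emph{lie} if $y_t\notin D_t$.
By induction, if there is no lie before step $t$, then $\ell_t$ and $y_t=2^{n_2}3^{n_3}$ describe the configuration of the machine after $t$ steps.

\begin{lemma}\label{lem:lie}
If step $t$ is the first lie, then $e_t\ge1/(4y_t^2)$.
\end{lemma}
\begin{proof}
The number $y_t$ is a positive integer. If $Z=0$, then $e_t=1$.
Otherwise $2Z=y_t/d$ for a positive integer $d\ne y_t$. Then $|1-2Z|\ge1/(y_t+1)\ge1/(2y_t)$.
\end{proof}

\begin{proof}[Proof of \cref{lem:machine}]
Let $c=1-\eta=\frac{19}{20}$.
The \emph{honest} strategy never lies, and divides by $y_t$ when it is audited at step $t$.
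Conditioned on leaving the sequence of locations before it halts, it has $Z=\frac12$ with probability $c$ and $Z=0$ otherwise.

\emph{Item 1, no halting.}
The honest strategy has $\E[Z]=c/2$ and $\E[Z^2]=c/4$. By \eqref{eq:moments}, it wins with probability $\lambda$ in both environments.

\emph{Item 1, halting after $H$ steps.}
Take any deterministic strategy. As $z=0$, the last term of \eqref{eq:sum} is non-negative.
If there is no lie before step $H$, then $T=H$ and the error is at least $\eta+\theta^H(1-\eta)$.
Otherwise the first lie occurs at some $t<H$, where $y_t\le3^H$. By \cref{lem:lie}, the error is then at least $\eta+\frac14(1-\theta)(1-\eta)\theta^H9^{-H}$.
Both bounds exceed $\eta$ and do not depend on the strategy. So \eqref{eq:error} yields $\val_\unif<\lambda$.

\emph{Item 2, halting after $H$ steps.}
The honest strategy halts with $y_H=1$, so
\[
\E[Z]=(1-\theta^H)\tfrac c2+\theta^Hz,\qquad \E[Z^2]=(1-\theta^H)\tfrac c4+\theta^Hz^2 .
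\]
We have $z=0.48>0.475=c/2$ and $z^2=0.2304<0.2375=c/4$. By \eqref{eq:moments}, both winning probabilities exceed $\lambda$.

\emph{Item 2, no halting.}
By \eqref{eq:error}, it suffices to show that every deterministic strategy has error at least $\eta$.
This is immediate from \eqref{eq:sum} if $T=\infty$ or $(1-2zy_T)^2\ge\eta$.
Otherwise $T$ is finite and $y_T<2$, because $y_T\ge2$ would give $2zy_T-1\ge\frac{23}{25}$.
Since the machine does not halt, there is a first lie at some $t<T$.
Each step divides the register by at most $3$, so $y_t<2\cdot3^{T-t}$.
\Cref{lem:lie} and $\theta\le\frac19$ give $e_t\ge\theta^{T-t}/16$. Hence
\[
(1-\theta)(1-\eta)\,\theta^te_t\ge\tfrac{361}{6400}\,\theta^T>\eta\,\theta^T .
\]
This term outweighs the last term of \eqref{eq:sum}, which is at least $-\eta\theta^T$.
\end{proof}

\section{Proofs for \cref{sec:hard}}\label{app:hard}

\begin{proof}[Proof of \cref{lem:bits}]
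All pairs at locations are lossy, by the first condition in \eqref{eq:conditions}.
The audits are acyclic and their pairs are neutral or lossy. So $\R$ is a register MDP.
As long as all claims are true and no audit is entered, the path follows an execution of the program, and the register equals $y(x)$ for the current valuation $x$.

Suppose that the program is accepting. Let the agent follow the successful prover, make only true claims, and divide by $y(x)$ in every audit.
Then $Z=\frac12$ almost surely. By \eqref{eq:moments} with $c=1$, both winning probabilities equal $\lambda$.

Suppose that the program is $\rho$-rejecting, and let $\sigma$ be deterministic.
Consider the prover who copies the choices that $\sigma$ makes on audit-free paths, up to the first false claim, and chooses arbitrarily afterwards.
Draw the coin outcomes in advance, independently of the decisions to audit.
With probability at least $\rho$, they lead this prover to $\mathsf{reject}$.
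For such outcomes there is a $t<T$ such that, after $t$ audit-free steps, $\sigma$ either makes its first false claim or is at $\mathsf{reject}$.
These $t$ steps are free of audits with probability $\theta^t\ge\theta^T$.

At $\mathsf{reject}$ we have $Z=0$.
A false claim $\beta$ about $x_j$ is audited with probability $1-\theta$. In that case $2Z=y(x)/y(x')$ with $x'_j=\beta\neq x_j$, so $|1-2Z|\ge\Delta$.
Altogether $\err(\sigma)\ge\rho\,\theta^T(1-\theta)\Delta^2$, and \eqref{eq:error} concludes the proof.
\end{proof}

\begin{proof}[Proof of \cref{lem:padding}]
For a suitable constant $d$, the language of all words $w\#0^{2^{|w|^d}}$ with $w\in L$ is in $\tP$.
On such a padded word, the verifier of \cref{thm:gkr} uses space polynomial in $|w|$ and time exponential in $|w|$.
The padded word need not be stored. Its symbol under the input head can be computed from $w$ and the head position, which has polynomially many bits.

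The bit program keeps the work tapes and the input head position in its variables. It keeps the control state and the positions of the work heads in its location.
It obtains each bit from the prover by $\mathsf{choose}$, and each random bit by $\mathsf{coin}$.
The program can be built in polynomial time, and is $T$-bounded for some $T=2^{\mathrm{poly}(|w|)}$.
All coins are public, so its provers are exactly the provers of the protocol.
Perfect completeness and soundness give the two required properties.
\end{proof}

\begin{proof}[Proof of \cref{thm:hard}]
\emph{Binary probabilities.}
Take the program of \cref{lem:padding}, and let $u=1/(2T)$, $\theta=1-u$ and $g_j=1+u4^{-j}$.
The first condition in \eqref{eq:conditions} holds because
\[
(1-u)\big(1+\tfrac u4\big)^2+\tfrac u4\le1-\tfrac u4+\tfrac{u^2}{16}<1 .
\]
For the second, let $j$ be the first index where $x$ and $x'$ differ. Using $s/2\le\ln(1+s)\le s$ on $[0,1]$, we get
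\[
\Big|\ln\frac{y(x)}{y(x')}\Big|\ge\ln g_j-\sum_{i>j}\ln g_i\ge\frac{u4^{-j}}2-\frac{u4^{-j}}3\ge\frac{u4^{-n}}6 .
\]
As $|1-e^s|\ge\frac12\min(|s|,1)$ for all real $s$, we can take $\Delta=u4^{-n}/12$.
Moreover, $\theta^T\ge1-uT=\frac12$.
By \cref{lem:bits}, $w\in L$ implies $\val\ge\lambda$, and $w\notin L$ implies $\val_\unif\le\lambda-\varepsilon$ for $\varepsilon=\kappa u\Delta^2/32$.
All these numbers have polynomially many bits.

\emph{Unary probabilities.}
Take a closed quantified Boolean formula in prenex conjunctive normal form, with $n$ variables.
The program assigns the variables in order, using $\mathsf{choose}$ for existential and $\mathsf{coin}$ for universal ones, and then checks the clauses.
It has polynomial size and is $T$-bounded for a polynomial $T$.
It is accepting if the formula is true, and $2^{-n}$-rejecting otherwise.

Let $g_j$ be the $j$-th prime and $\theta=1/(2g_n^2)$. The first condition in \eqref{eq:conditions} holds, as $\frac12+\frac14<1$.
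The numbers $y(x)$ are distinct positive integers bounded by $\prod_jg_j$, so the second holds with $\Delta=1/\prod_jg_j$.
Since $g_n$ is polynomial in $n$ and $\lambda$ is fixed, all transition probabilities of $\M(\R,\lambda,1)$ have polynomially bounded numerators and denominators.
The gap $\varepsilon=\frac\kappa8\,2^{-n}\theta^T(1-\theta)\Delta^2$ from \cref{lem:bits} has polynomially many bits.

In both cases, $\val\le\val_\unif$ shows that the reduction works for both values.
\end{proof}

\section{Proofs for \cref{sec:alg}}

\subsubsection*{Pruned Beliefs}

For a finite path $\pi$ of $\M$ with last state $s$, define unnormalised weights by
\[
x(\iota)=\mu,\qquad x(\pi as')=\prune\big((x_i(\pi)\,p_i(s,a,s'))_{i\in I}\big).
\]
Environment $i$ is \emph{alive} at $\pi$ if $x_i(\pi)>0$. In that case it is alive at all prefixes of $\pi$, and $x_i(\pi)=\mu_i\,p_i(\pi)$.
If in addition $\pi$ has at least one step, then $x_i(\pi)\ge\delta\|x(\pi)\|$.
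A step from $\pi$ with action $a$ is \emph{$\{i,j\}$-informative} if $i$ and $j$ are alive at $\pi$ and $p_i(s,a)\ne p_j(s,a)$.
Let $n(\pi)$ count the steps of $\pi$ that are informative for some pair.

Call $\pi$ \emph{retained} if $x(\pi)\ne0$ and no proper prefix has $N$ informative steps.
Pruning commutes with positive scaling. By induction, the retained paths therefore correspond bijectively to the paths of $\G_\mu$ that have positive probability and avoid $\bot$.
The path corresponding to $\pi$ ends in $\tuple{s,x(\pi)/\|x(\pi)\|,n(\pi)}$, and the product of its transition probabilities is $\|x(\pi)\|$.
So every strategy of $\M$ induces a strategy of $\G_\mu$, and up to irrelevant choices every strategy of $\G_\mu$ arises in this way.

\begin{proof}[Proof of \cref{lem:accuracy}]
Fix a strategy $\sigma$. Draw an environment from $\mu$ and run $\sigma$ in it.
We \emph{cut} the run at the first prefix that is not retained or at which the drawn environment is not alive.
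For a retained path $\pi$, the probability that the run begins with $\pi$ and is not yet cut equals
\[
w_\sigma(\pi)\sum_{i\text{ alive at }\pi}\mu_i\,p_i(\pi)=w_\sigma(\pi)\,\|x(\pi)\|.
\]
This is the probability of the corresponding path in $\G_\mu$.
Hence the run, redirected to $\bot$ when it is cut, is distributed as a run of $\G_\mu$.
The winning probability in $\G_\mu$ is thus the probability that the run wins $\Phi$ and is never cut.
It suffices to bound the probability of a cut by $(k+1)\delta$.

\emph{The drawn environment is pruned.}
Fix $i$ with $\mu_i>0$. Consider the paths $\pi$ with $p_i(\pi)>0$ at which $i$ is not alive for the first time.
Each of them satisfies $\mu_i\,p_i(\pi)<\delta\sum_j\mu_j\,p_j(\pi)$.
No such path is a prefix of another, so $\sum_\pi w_\sigma(\pi)\,p_j(\pi)\le1$ for every $j$.
Thus $i$ is drawn and later pruned with probability at most $\delta$. The sum over $i$ is at most $k\delta$.

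\emph{An uncut prefix has $N$ informative steps.}
There are fewer than $k^2$ pairs, so this prefix has more than $m$ steps that are informative for a single pair $\{i,j\}$.
It therefore extends a path in the set $H_{ij}$ of paths that end with their $m$-th $\{i,j\}$-informative step and at which $i$ and $j$ are both alive.
No path in $H_{ij}$ is a prefix of another, and every $\pi\in H_{ij}$ satisfies
\begin{equation}\label{eq:alive}
\|x(\pi)\|\le\delta^{-1}\sqrt{x_i(\pi)\,x_j(\pi)}\le\delta^{-1}\sqrt{p_i(\pi)\,p_j(\pi)}.
\end{equation}
Let $h(s,a)=\sum_{s'}\sqrt{p_i(s,a,s')\,p_j(s,a,s')}\le1$ be the Bhattacharyya coefficient of the two distributions.
If they differ, then some entries differ by at least $D^{-2}$, and their square roots differ by at least $D^{-2}/2$. In that case
\[
1-h(s,a)=\frac12\sum_{s'}\Big(\sqrt{p_i(s,a,s')}-\sqrt{p_j(s,a,s')}\Big)^2\ge\frac1{8D^4}=:\gamma .
\]
Define a transition function by $\hat p(s,a,s')=\sqrt{p_i(s,a,s')\,p_j(s,a,s')}/h(s,a)$, chosen arbitrarily where $h(s,a)=0$.
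For $\pi\in H_{ij}$ we then have $\sqrt{p_i(\pi)p_j(\pi)}\le(1-\gamma)^m\hat p(\pi)$.
Moreover, $\sum_{\pi\in H_{ij}}w_\sigma(\pi)\,\hat p(\pi)\le1$.
By \eqref{eq:alive}, the run passes uncut through $H_{ij}$ with probability at most
\[
\frac{(1-\gamma)^m}\delta\le\frac1{\gamma m\delta}\le\frac\delta{k^2}.
\]
The sum over all pairs is at most $\delta$.
\end{proof}

\begin{proof}[Proof of \cref{lem:size}]
Let $\pi$ be retained, and let $J$ be the set of environments alive at $\pi$.
For $e\in S\times A\times S$, let $n_e\le N$ be the number of informative steps of $\pi$ that use the transition $e$.
Every other step multiplies the weights of all environments in $J$ by the same positive number.
So the belief after $\pi$ is zero outside $J$, and on $J$ it is proportional to
\[
\Big(\mu_i\prod_e p_i(e)^{n_e}\Big)_{i\in J}.
\]
Also $n(\pi)=\sum_en_e$. Hence the state of $\G_\mu$ is determined by the last state of $\pi$, the set $J$, and the counts $n_e$. This gives the bound on the number of states.

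The formula also shows that each belief and each transition probability, in lowest terms, has a number of bits polynomial in $N$ and the input size.
As $\log N$ is polynomial in the input size, a graph search constructs $\G_\mu$ in exponential time.
Its Rabin objective is then solved in time polynomial in its size.
\end{proof}

\subsubsection*{From Priors to the Worst Case}

\begin{proof}[Proof of \cref{lem:minimax}]
The set $U$ of vectors $(\Prob_i^\sigma(\Phi))_{i\in I}$ is convex.
Indeed, for strategies $\sigma,\tau$ and $t\in[0,1]$, consider the strategy that plays $a$ after $\pi$ with probability
\[
\frac{t\,w_\sigma(\pi)\,\sigma(\pi)(a)+(1-t)\,w_\tau(\pi)\,\tau(\pi)(a)}{t\,w_\sigma(\pi)+(1-t)\,w_\tau(\pi)},
\]
and arbitrarily if the denominator is zero. It induces the measure $t\,\Prob_i^\sigma+(1-t)\Prob_i^\tau$ in every environment $i$.

The set $U$ is disjoint from the open convex set $O=\{o\mid o_i>\val\text{ for all }i\}$.
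So there is a vector $\mu\neq0$ with $\mu\cdot u\le\mu\cdot o$ for all $u\in U$ and $o\in O$.
Since $O$ is unbounded upwards in every coordinate, $\mu$ is non-negative, and we normalise it to a prior.
Letting $o$ tend to $(\val,\dots,\val)$ gives $\val_\mu\le\val$. The converse inequality holds for every prior.
\end{proof}

\begin{proof}[Proof of \cref{thm:alg}]
With $\delta=\varepsilon/(k+1)$, \cref{lem:accuracy} gives $\val_\mu-\varepsilon\le v_\mu\le\val_\mu$ for every prior. This proves the claim for $\val_\mu$.

Let $v$ be the least $v_\mu$ over the priors whose entries are multiples of $1/K$. Then $v\ge\val-\varepsilon$.
By \cref{lem:minimax}, some prior $\mu^*$ has $\val_{\mu^*}=\val$.
Rounding its entries up or down gives one of the enumerated priors $\mu$ with $\|\mu-\mu^*\|\le k/K\le\varepsilon$.
Hence $v\le\val_\mu\le\val_{\mu^*}+\|\mu-\mu^*\|\le\val+\varepsilon$.
There are exponentially many enumerated priors, each of polynomial size, so \cref{lem:size} gives the time bound.
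\end{proof}

\subsubsection*{Committing to a Rabin Pair}

\begin{proof}[Proof of \cref{lem:commit}]
We compare the winning probabilities in all environments simultaneously.

Let $\sigma'$ be a strategy of $\M^\Phi$. Project its paths to $\M$ by erasing all modes.
For a finite path $\pi$ of $\M$, let $W(\pi)$ be the sum of $w_{\sigma'}(\pi')$ over the paths $\pi'$ that project to $\pi$ and obey the rule for updating modes.
That rule is deterministic, so $W(\pi as')$ does not depend on $s'$, and these numbers sum over $a$ to $W(\pi)$.
Hence $\sigma(\pi)(a)=W(\pi as')/W(\pi)$, completed arbitrarily where $W(\pi)=0$, is a strategy of $\M$ with $w_\sigma=W$.
In every environment, the projected run of $\sigma'$ is distributed as the run of $\sigma$.
A path that wins the B\"uchi objective eventually stays in one mode $j\in\{1,\dots,r\}$, so its projection satisfies pair $j$.
Thus $\sigma$ does at least as well as $\sigma'$ in every environment.

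Conversely, let $\sigma$ be a strategy of $\M$, let $\varepsilon>0$, and let $\Prob=\frac1k\sum_i\Prob_i^\sigma$.
For $t\in\mathbb N$, define a random variable $X_t$ as follows.
We set $X_t=j$ if $j$ is the least satisfied pair and the path stays in $B_j$ from time $t$ on. We set $X_t=0$ if there is no such $j$.
The events $\{X_t\neq0\}$ increase to the event of winning $\Phi$. So we can fix $t$ such that the path wins and has $X_t=0$ with $\Prob$-probability at most $\varepsilon$.

The finite prefixes generate the $\sigma$-algebra of paths. By L\'evy's zero--one law, there are a time $t'\ge t$ and a function $f$ of the first $t'$ steps such that $\Prob(f\neq X_t)\le\varepsilon$.
Let $\sigma'$ follow $\sigma$, stay in mode $0$ for $t'$ steps, and then pick mode $f$ and keep it as long as the rules allow.
It wins whenever $f=X_t\ne0$.
Since $\Prob_i^\sigma\le k\,\Prob$, it wins in environment $i$ with probability at least $\Prob_i^\sigma(\Phi)-2k\varepsilon$.
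Letting $\varepsilon$ tend to zero proves both claims.
\end{proof}

\end{document}
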